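\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of quantum ergodicity on graphs]{Quantum Ergodicity on Graphs: a Short Proof through Weyl Solutions}
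\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of Anantharaman and Sabri, for Schr\"odinger operators on expanders that converge locally to a random tree. The quantum variance is bounded by a single trace containing two resolvents. This trace is small because the Weyl solutions of most branches of the covering tree give nearly the same mean value to a local observable, which follows from a sum of squares identity and the Poincar\'e inequality. The proof is self-contained and gives slightly more than the original statement: the eigenfunctions may be complex, the graphs may be bipartite, one inverse moment suffices, and the error is a power of the regularization parameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Suppose that a large finite graph, carrying a potential, looks locally like an infinite tree on which the Schr\"odinger operator has absolutely continuous spectrum. Must the eigenfunctions of the finite graph be spread out? \emph{Quantum ergodicity} is one way to make the question precise. One fixes an observable $K$ of bounded range, and asks whether $\langle\psi,K\psi\rangle$ is close, for most eigenfunctions $\psi$, to an explicit average of $K$ that depends only on the eigenvalue.

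Anantharaman and Sabri \cite{AS} showed that this is so for expanders, under a moment condition on the Green function of the limit. Their theorem allows irregular graphs and arbitrary bounded potentials, and it applies to the Anderson model at weak disorder \cite{AS2}. Its proof takes up most of an eighty-page paper. The purpose of this note is to prove the whole theorem in a few pages, from the spectral theorem and the Cauchy--Schwarz inequality.

\subsection{The results}
Let $G_N=(V_N,E_N)$ be connected simple graphs with $|V_N|=N\to\infty$ and with all degrees $d(x)$ between $3$ and $D$. Let $\mathcal A_N$ be the adjacency matrix, let $W_N:V_N\to[-A,A]$, and put $H_N=\mathcal A_N+W_N$. We write $G_N=\Gamma_N\backslash\tG_N$, where the tree $\tG_N$ is the universal cover, and choose a set $\cD_N\subset\tG_N$ containing exactly one lift of each vertex. The lift of $H_N$ to $\ell^2(\tG_N)$ is called $\tH_N$, and $\tg_N^\gamma=(\tH_N-\gamma)^{-1}$. Both $H_N$ and $\tH_N$ have their spectrum in $I_0=[-A-D,A+D]$. Scalar products are antilinear in the first variable, and $X(x,y)=\langle\delta_x,X\delta_y\rangle$.

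Given a Schr\"odinger operator on a tree and two neighbours $x\sim y$, let $T_{xy}$ be the component of $y$ once the edge $\{x,y\}$ is deleted, and let $H_{xy}$ be the restriction of the operator to $\ell^2(T_{xy})$. For $\Im\gamma>0$ we set
\begin{equation}\label{e:weyl}
\phi^\gamma_{xy}=-(H_{xy}-\gamma)^{-1}\delta_y\,,\qquad \zeta^\gamma_{xy}=\phi^\gamma_{xy}(y)\,.
\end{equation}
We extend $\phi^\gamma_{xy}$ by zero and call it the \emph{Weyl solution} of the branch $T_{xy}$. The number $\zeta^\gamma_{xy}$ is written $\zeta^\gamma_x(y)$ in \cite{AS}. The assumptions of that paper are as follows.

\medskip

\textbf{(EXP)} There is $\beta>0$ such that, for all $N$, the operator $(P_Nf)(x)=\frac1{d(x)}\sum_{y\sim x}f(y)$ has $1$ as a simple eigenvalue and all its other eigenvalues in $[-1+\beta,1-\beta]$.

\medskip

\textbf{(BSCT)} The coloured graphs $(G_N,W_N)$ converge in the sense of Benjamini--Schramm (see Appendix~\ref{s:BS}) to a random rooted coloured tree $[\mathcal T,o,\mathcal W]$. We denote its law by $\IP$ and the expectation by $\IE$.

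\medskip

\textbf{(Green)} Let $\hat\zeta$ be the quantity \eqref{e:weyl} on the limit tree. On some non-empty open set $I_1\subset\R$ we have, for every $s>0$,
\[
\sup_{\lambda\in I_1,\ \eta\in(0,1)}\IE\Big(\sum_{y\sim o}|\Im\hat\zeta^{\lambda+i\eta}_{oy}|^{-s}\Big)<\infty\,.
\]

Fix an integer $R\ge0$. An \emph{observable of range $R$} is a complex matrix $K$ on $V_N$ with $|K(x,y)|\le1$ for all $x,y$, and $K(x,y)=0$ when $d(x,y)>R$. We lift it by $\tK(\tilde x,\tilde y)=K(x,y)\one_{d(\tilde x,\tilde y)\le R}$, where $\tilde x,\tilde y\in\tG_N$ project to $x,y$. Its weighted average is
\begin{equation}\label{e:average}
\langle K\rangle_\gamma=\frac{\sum_{\tilde x\in\cD_N}\sum_{\tilde y\in\tG_N}\tK(\tilde x,\tilde y)\Im\tg_N^\gamma(\tilde x,\tilde y)}{\sum_{\tilde x\in\cD_N}\Im\tg_N^\gamma(\tilde x,\tilde x)}\,.
\end{equation}

\begin{thm}\label{t:main}
Assume \textbf{\emph{(EXP)}}, \textbf{\emph{(BSCT)}} and \textbf{\emph{(Green)}}, and let $I\subset\R$ satisfy $\bar I\subset I_1$. For each $N$, let $(\psi_j^{(N)})_{j=1}^N$ be any orthonormal eigenbasis of $H_N$, with eigenvalues $\lambda_j^{(N)}$, and let $K_N$ be any observable of range $R$. Then for all $\eta\in(0,1)$,
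\begin{equation}\label{e:main}
\limsup_{N\to\infty}\frac1N\sum_{\lambda^{(N)}_j\in I}\Big|\langle\psi_j^{(N)},K_N\psi_j^{(N)}\rangle-\langle K_N\rangle_{\lambda_j^{(N)}+i\eta}\Big|\le C\eta^{1/12}\,,
\end{equation}
where $C$ does not depend on $\eta$, on the bases or on the observables. In particular, the left-hand side tends to $0$ as $\eta\downarrow0$.
\end{thm}

The last assertion is \cite[Theorem 1.1]{AS} when $R=0$, and \cite[Theorem 1.3]{AS} for general $R$, where the eigenfunctions were also required to be real. The inner limit in those statements is treated as an upper limit in \cite[Section 10]{AS}, and we write it as such.

\begin{rem}\label{r:weaker}
We use only one consequence of \textbf{(EXP)}, the Poincar\'e inequality. For $F:V_N\to\R$ and $c=\sum_xd(x)F(x)/\sum_xd(x)$, it reads
\begin{equation}\label{e:poincare}
\sum_{x\in V_N}d(x)\,(F(x)-c)^2\le\frac1{2\beta}\sum_{x\in V_N}\sum_{y\sim x}(F(x)-F(y))^2\,.
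\end{equation}
This expresses the gap at $+1$ alone, so bipartite expanders are allowed. From \textbf{(Green)} we use only that, for every compact $J\subset I_1$,
\begin{equation}\label{e:moment}
\sup_{\eta\in(0,1)}\int_J\IE\Big(\sum_{y\sim o}|\Im\hat\zeta^{\lambda+i\eta}_{oy}|^{-s}\Big)\,\dd\lambda<\infty\qquad\text{with } s=10R+6\,.
\end{equation}
It was suggested in \cite{AS3} that an integrated form of \textbf{(Green)} should be enough.
\end{rem}

\subsection{Relation with previous work}
Quantum ergodicity was first established on manifolds \cite{Sni,Zel,CdV}. For the adjacency matrix of regular expanders it is due to Anantharaman and Le Masson \cite{ALM}, and several short proofs are known in that case \cite{BLML,A,AS3}. They rely on the homogeneity of the regular tree. In the generality of Theorem~\ref{t:main}, the only proof we know of is the original one, which is surveyed in \cite{AS3}.

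That proof converts the $\psi_j$ into approximate eigenfunctions of a non-selfadjoint, non-backtracking operator, bounds a variance attached to these, and converts back \cite[Sections 3--5 and 10]{AS}. It needs mixing estimates for a Markov chain whose transition probabilities may degenerate \cite[Sections 6--7]{AS}, based on the non-backtracking spectral gap of \cite{A17}. The chain also comes twisted by complex phases, which are handled by a quantitative Wielandt alternative and a non-resonance argument \cite[Sections 8--9]{AS}. None of these steps is needed here, and no result of \cite{AS} is assumed.

We do borrow several ideas. The identities of Lemma~\ref{l:tree} are classical; see \cite{Klein}, \cite[\S2.2]{AS}, and \cite{ASW} for their reading as conservation of current. The edge weight $\mu$ in \eqref{e:mu} is, up to a constant factor, the almost stationary measure found in \cite[Section 6]{AS}, and Dirichlet forms for the corresponding chain appear in \cite[Section 7]{AS}. Our Step~2 applies to this chain the standard argument that a bounded harmonic function of a stationary chain is constant along trajectories. Traces with two resolvents were used to bound quantum variances by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} for Wigner matrices, and by Bordenave, Letrouit and Sabri \cite{BLS} for Schreier graphs. The latter paper reaches limits that are not trees, but it takes them to be Cayley or quasi-transitive graphs, and it assumes strong convergence in order to treat all observables.

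Two points are specific to the present proof. The first is to bound the variance by a trace with one resolvent and its adjoint, in place of two imaginary parts. Each Weyl solution is then paired with its own conjugate, so no phase survives. The second is to work with the mean value of the observable in the Weyl solutions. This function of an oriented edge is bounded and almost harmonic, whatever the range of the observable, so the chain never has to be iterated.

\subsection{Outline of the proof}
Section~\ref{s:basic} collects some elementary identities. The proof then has three steps.

\textbf{Step 1.} The quantum variance is controlled by the energy integral of
\[
\frac\eta N\Tr\big[(K-\langle K\rangle_\gamma)(H-\bar\gamma)^{-1}(K-\langle K\rangle_\gamma)(H-\gamma)^{-1}\big]\,,\qquad\gamma=\lambda+i\eta\,.
\]
This uses none of the three assumptions (Section~\ref{s:step1}).

\textbf{Step 2.} The mean value of $\tK$ in the state $\phi_{xy}$ is close to one constant $c$ for most edges $(x,y)$. Here we use the expansion and the lower bound $3$ on the degrees (Section~\ref{s:step2}).

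\textbf{Step 3.} We compute the trace on the covering tree. By the definition of $\langle K\rangle_\gamma$, its second factor $K-\langle K\rangle_\gamma$ may be replaced by $K-c$. Outside a ball, a column of the resolvent is a combination of Weyl solutions with disjoint supports, so Step~2 shows that the trace is small (Section~\ref{s:step3}).

\section{Basic identities}\label{s:basic}

We drop the index $N$, and usually the superscript $\gamma$. Throughout, $\gamma=\lambda+i\eta$ with $0<\eta<1$. The letter $C$ stands for constants depending only on $D$, $A$, $R$ and $\beta$, unless we say otherwise.

Both terms inside the modulus in \eqref{e:main} are linear in $K$. By the Schur test, $K$ and $\tK$ have norm at most $1+D+\dots+D^R$. Splitting $K$ into $\frac12(K+K^*)$ and $\frac1{2i}(K-K^*)$ and dividing by this constant, we may and do assume that
\[
K=K^*,\qquad\tK=\tK^*,\qquad\|K\|\le1,\qquad\|\tK\|\le1\,.
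\]

\subsection{The trace on the cover and the weighted averages}
We identify $\Gamma$-invariant functions of the vertices or oriented edges of $\tG$ with functions on $G$, and write $\Av f=\Av_xf(x)=\frac1N\sum_{x\in\cD}f(x)$. For a bounded operator $X$ on $\ell^2(\tG)$ commuting with $\Gamma$, put $\tau(X)=\Av_xX(x,x)$. Then $\tau(XY)=\tau(YX)$, as one sees by summing
\[
X(x,\sigma y)\,Y(\sigma y,x)=Y(y,\sigma^{-1}x)\,X(\sigma^{-1}x,y)
\]
over $x,y\in\cD$ and $\sigma\in\Gamma$.

Let $p_\lambda(t)=\frac{\eta}{(t-\lambda)^2+\eta^2}$. Since $\tH$ is real and symmetric, $\tg(x,y)=\tg(y,x)$. Hence $\Im\tg(x,y)$ is the kernel of $\frac1{2i}(\tg-\tg^*)=\eta\,\tg^*\tg=p_\lambda(\tH)$, and \eqref{e:average} becomes
\[
m(\lambda):=\langle K\rangle_{\lambda+i\eta}=\frac{\tau(\tK p_\lambda(\tH))}{\tau(p_\lambda(\tH))}\,.
\]
In terms of the centred observables $K_\lambda=K-m(\lambda)$ and $\tK_\lambda=\tK-m(\lambda)$, this says that
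\begin{equation}\label{e:centred}
\tau(\tK_\lambda\,\tg^*\tg)=0\,.
\end{equation}

\begin{lem}\label{l:m}
The function $m$ is real, $|m|\le1$ and $|m'|\le2/\eta$.
\end{lem}
\begin{proof}
Let $X$ be self-adjoint and commute with $\Gamma$. If $f\ge0$ is continuous, then $\tau(Xf(\tH))=\tau(f(\tH)^{1/2}Xf(\tH)^{1/2})$ is real, with modulus at most $\|X\|\,\tau(f(\tH))$. This gives the first two claims. Splitting a real $f$ into its positive and negative parts, we also get $|\tau(Xf(\tH))|\le\|X\|\,\tau(|f|(\tH))$. The last claim follows, because
\[
m'(\lambda)=\frac{\tau(\tK_\lambda\,(\partial_\lambda p_\lambda)(\tH))}{\tau(p_\lambda(\tH))}\,,\qquad\|\tK_\lambda\|\le2\,,\qquad|\partial_\lambda p_\lambda|\le\frac{p_\lambda}{\eta}\,.\qedhere
\]
\end{proof}

\subsection{Green functions and Weyl solutions}
We now work on the tree $\tG$, with $|\lambda|\le A+D+1$. The resolvent identity for $H_{xy}$ gives
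\begin{equation}\label{e:ward}
b_{xy}:=-\Im\zeta_{xy}=\eta\,\|\phi_{xy}\|^2\ge\frac{\eta}{(A+D+|\gamma|)^2}>0\,.
\end{equation}

\begin{lem}\label{l:tree}
Let $x\sim y$. If $u\in\ell^2(\tG)$ and $(\tH-\gamma)u$ vanishes on $T_{xy}$, then
\begin{equation}\label{e:branch}
u=u(x)\,\phi_{xy}\ \text{ on }T_{xy}\,,\qquad\text{and in particular }\ u(y)=\zeta_{xy}\,u(x)\,.
\end{equation}
Moreover, with $z$ running over the neighbours of $x$,
\begin{gather}
\phi_{yx}=\zeta_{yx}\Big(\delta_x+\sum_{z\ne y}\phi_{xz}\Big)\,,\qquad b_{yx}=|\zeta_{yx}|^2\Big(\eta+\sum_{z\ne y}b_{xz}\Big)\,,\label{e:rec}\\
\tg(x,x)^{-1}=W(x)-\gamma+\sum_{z}\zeta_{xz}\,.\label{e:diag}
\end{gather}
Finally, the weight
\begin{equation}\label{e:mu}
\mu_{xy}=|\tg(x,x)|^2\,b_{xy}\Big(\eta+\sum_{z\ne y}b_{xz}\Big)
\end{equation}
satisfies $\mu_{xy}=\mu_{yx}$.
\end{lem}
\begin{proof}
The restriction of $u$ to $T_{xy}$ solves $(H_{xy}-\gamma)u=-u(x)\delta_y$, which proves \eqref{e:branch}. Applying \eqref{e:branch} to $u=\phi_{yx}$ on the branches $T_{xz}$, $z\ne y$, gives the first half of \eqref{e:rec}. The terms have disjoint supports, so the second half follows by taking norms.

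Applying \eqref{e:branch} to $u=\tg\delta_x$ gives $\tg(z,x)=\zeta_{xz}\,\tg(x,x)$. The equation $(\tH-\gamma)u=\delta_x$ at the vertex $x$ is then \eqref{e:diag}. Since $\tg$ is symmetric, we also have $\zeta_{xy}\,\tg(x,x)=\zeta_{yx}\,\tg(y,y)$. Using \eqref{e:rec}, we obtain
\[
\mu_{xy}=b_{xy}b_{yx}\,\Big|\frac{\tg(x,x)}{\zeta_{yx}}\Big|^2=b_{xy}b_{yx}\,\Big|\frac{\tg(y,y)}{\zeta_{xy}}\Big|^2=\mu_{yx}\,.\qedhere
\]
\end{proof}

Let $B(x,r)$ be the closed ball in $\tG$. All the local quantities that we meet will be bounded by powers of
\[
\omega(x)=\max\big(\{1\}\cup\{b_{vw}^{-1}:\ v\in B(x,2R+1),\ w\sim v\}\big)\,.
\]
Indeed, \eqref{e:rec} and $b_{yx}\le|\zeta_{yx}|$ show that $|\zeta_{yx}|\le b_{xz}^{-1}$ for any two distinct neighbours $y,z$ of any vertex $x$. The imaginary part of \eqref{e:diag} shows that $|\tg(x,x)|^{-1}\ge\sum_zb_{xz}$. By \eqref{e:branch}, $\tg(w,v)$ is $\tg(v,v)$ times the product of the $\zeta$'s along the path from $v$ to $w$. Therefore, for $v,w\in B(x,2R+1)$,
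\begin{gather}
b_{vw}\le|\zeta_{vw}|\le\omega(x)\ \text{ if }v\sim w\,,\qquad|\tg(w,v)|\le\omega(x)^{1+d(v,w)}\,,\label{e:local}\\
\sum_{z\sim x}b_{xz}\le|\tg(x,x)|^{-1}\le C\omega(x)\,.\label{e:local2}
\end{gather}

At most $C$ paths of length $\le2R+1$ end at a given vertex of $G$. So for any function $f\ge0$ on the oriented edges of $G$,
\begin{equation}\label{e:count}
\Av_x\sum_{v\in B(x,2R+1)}\ \sum_{w\sim v}f_{vw}\le C\Av_x\sum_{y\sim x}f_{xy}\,.
\end{equation}
In particular, with $s=10R+6$ from now on,
\begin{equation}\label{e:M}
\Av\omega^s\le CM(\gamma)\,,\qquad\text{where}\quad M(\gamma)=1+\Av_x\sum_{y\sim x}b_{xy}^{-s}\,.
\end{equation}

\section{Step 1: From the quantum variance to a trace}\label{s:step1}

Put $K_{jk}=\langle\psi_j,K\psi_k\rangle$ and $g=(H-\gamma)^{-1}$. We define the quantum variance, and the trace that will control it, by
\[
\Var^I_\eta(K)=\frac1N\sum_{\lambda_j\in I}|K_{jj}-m(\lambda_j)|\,,\qquad Q(\gamma)=\frac\eta N\Tr(K_\lambda\,g^*K_\lambda\,g)\,.
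\]
Since $\bar I\cap I_0$ is compact, we can fix $\ell\in(0,\frac12]$ such that its closed $2\ell$-neighbourhood $J$ lies in $I_1$.

\begin{prp}\label{p:var}
For $\eta\le\ell$ we have
\[
\Var^I_\eta(K)^3\le16\int_J|Q(\lambda+i\eta)|\,\dd\lambda+C(\eta/\ell)^{1/2}\,.
\]
\end{prp}
\begin{proof}
In the basis $(\psi_j)$, the off-diagonal entries of $K_\lambda$ do not depend on $\lambda$. Thus
\begin{equation}\label{e:expand}
Q(\gamma)=\frac1N\sum_jp_\lambda(\lambda_j)\,(K_{jj}-m(\lambda))^2+\frac1N\sum_{j\ne k}|K_{jk}|^2\Re\kappa_{jk}(\lambda)\,,
\end{equation}
where $\kappa_{jk}(\lambda)=\eta\,(\lambda_j-\gamma)^{-1}(\lambda_k-\bar\gamma)^{-1}$. We integrate \eqref{e:expand} against an $\ell^{-1}$-Lipschitz function $\chi:\R\to[0,1]$ that vanishes outside $J$ and equals $1$ within distance $\ell$ of $\bar I\cap I_0$.

The off-diagonal terms give an almost non-negative contribution. By residues,
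\[
\Re\int_\R\kappa_{jk}(\lambda)\,\dd\lambda=\frac{4\pi\eta^2}{(\lambda_j-\lambda_k)^2+4\eta^2}\ge0\,.
\]
(This is the resolvent form of the usual averaging in time.) By Cauchy--Schwarz,
\begin{align*}
\int_\R|\chi(\lambda)-\chi(\lambda_j)|\,|\kappa_{jk}(\lambda)|\,\dd\lambda
&\le\eta\Big(\int_\R\min(\ell^{-2},t^{-2})\,\dd t\Big)^{1/2}\Big(\int_\R\frac{\dd t}{t^2+\eta^2}\Big)^{1/2}\\
&=2(\pi\eta/\ell)^{1/2}\,.
\end{align*}
Hence $\int\chi\Re\kappa_{jk}\ge-2(\pi\eta/\ell)^{1/2}$. As $\sum_{j,k}|K_{jk}|^2\le N$, we get
\begin{equation}\label{e:smoothed}
\frac1N\sum_j\int_\R\chi(\lambda)\,p_\lambda(\lambda_j)\,(K_{jj}-m(\lambda))^2\,\dd\lambda\le\int_J|Q(\lambda+i\eta)|\,\dd\lambda+2(\pi\eta/\ell)^{1/2}\,.
\end{equation}

Now let $\lambda_j\in I$ and $\varepsilon_j=|K_{jj}-m(\lambda_j)|\le2$. On the interval $|\lambda-\lambda_j|\le\eta\varepsilon_j/4$ we have $\chi(\lambda)=1$ and $p_\lambda(\lambda_j)\ge\frac1{2\eta}$, while $|K_{jj}-m(\lambda)|\ge\varepsilon_j/2$ by Lemma~\ref{l:m}. So the $j$-th integral in \eqref{e:smoothed} is at least $\varepsilon_j^3/16$. The remaining integrals are non-negative, and $\Var^I_\eta(K)^3\le\frac1N\sum_{\lambda_j\in I}\varepsilon_j^3$ by Jensen's inequality.
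\end{proof}

\section{Step 2: Equidistribution of the Weyl solutions}\label{s:step2}

For an oriented edge $e=(x,y)$ of $\tG$, we write $T_e$, $\phi_e$, $b_e$ for $T_{xy}$, $\phi_{xy}$, $b_{xy}$. The main object of the proof is
\[
h_e=h_{xy}=\frac{\langle\phi_e,\tK\phi_e\rangle}{\|\phi_e\|^2}\in[-1,1]\,.
\]
It is $\Gamma$-invariant, hence a function on the oriented edges of $G$. We first record that $\tK$ does not couple distinct branches, except near their roots.

\begin{lem}\label{l:cut}
Let $\partial B(x,r)$ be the set of oriented edges leaving $B(x,r)$. Suppose that $u,v\in\ell^2(\tG)$ satisfy $u=u_e\phi_e$ and $v=v_e\phi_e$ on $T_e$ for each $e\in\partial B(x,r)$, where $u_e,v_e$ are scalars. Then for any $c\in[-1,1]$, with $\Lambda=B(x,r+R)$,
\[
\Big|\eta\,\langle u,(\tK-c)v\rangle-\sum_{e\in\partial B(x,r)}\overline{u_e}\,v_e\,b_e\,(h_e-c)\Big|\le4\eta\,\|\one_\Lambda u\|\,\|\one_\Lambda v\|\,.
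\]
\end{lem}
\begin{proof}
The branches $T_e$ partition the complement of $B(x,r)$. Put $L=\tK-c$ and $L'=L-\sum_e\one_{T_e}L\one_{T_e}$, so that $\|L'\|\le2\|L\|\le4$. By \eqref{e:ward}, the left-hand side equals $\eta\,|\langle u,L'v\rangle|$. If $L'(w,w')\ne0$, then the path from $w$ to $w'$ has length at most $R$ and meets $B(x,r)$. Hence $L'=\one_\Lambda L'\one_\Lambda$.
\end{proof}

\begin{prp}\label{p:equi}
There is a number $c\in[-1,1]$, depending on $N$, $K$ and $\gamma$, such that
\[
\Av_x\sum_{y\sim x}(h_{xy}-c)^2\le C\eta^{1/2}M(\gamma)\,.
\]
\end{prp}
\begin{proof}
In this proof $y$, $z$ and $w$ denote neighbours of $x$.

\smallskip

(a) \emph{The function $h$ is almost harmonic.} Fix $y$ and apply Lemma~\ref{l:cut} with $r=0$, $c=h_{yx}$ and $u=v=\delta_x+\sum_{z\ne y}\phi_{xz}$. By \eqref{e:rec}, $u$ is a multiple of $\phi_{yx}$, so $\langle u,(\tK-h_{yx})u\rangle=0$. By \eqref{e:branch} and \eqref{e:local}, $|u|\le\omega(x)^R$ on $B(x,R)$. Therefore
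\begin{equation}\label{e:harmonic}
\Big|\sum_{z\ne y}b_{xz}\,(h_{xz}-h_{yx})\Big|\le C\eta\,\omega(x)^{2R}\,.
\end{equation}

(b) \emph{Its energy is small.} Let
\[
\cE(x)=|\tg(x,x)|^2\sum_{y}\sum_{z\ne y}b_{xy}\,b_{xz}\,(h_{xz}-h_{yx})^2\,,
\]
and substitute
\[
(h_{xz}-h_{yx})^2=h_{xz}^2-h_{yx}^2-2h_{yx}(h_{xz}-h_{yx})\,.
\]
Exchanging the names of $y$ and $z$ replaces the first term by $h_{xy}^2$. The last term is estimated by \eqref{e:harmonic}, together with the bound $|\tg(x,x)|^2\sum_yb_{xy}\le|\tg(x,x)|\le\omega(x)$ from \eqref{e:local} and \eqref{e:local2}. The same bound controls the summand $\eta$ in the definition \eqref{e:mu} of $\mu$. We find
\[
\cE(x)\le\sum_{y}\mu_{xy}\,(h_{xy}^2-h_{yx}^2)+C\eta\,\omega(x)^{2R+1}\,.
\]
Since $\mu_{xy}=\mu_{yx}$, the first term on the right sums to zero over the vertices of $G$. By \eqref{e:M},
\begin{equation}\label{e:energy}
\Av\cE\le C\eta\,M(\gamma)\,.
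\end{equation}

(c) \emph{It is almost constant around most vertices.} Let $\Delta(x)=\max_{y\ne z}|h_{xz}-h_{yx}|\le2$. By \eqref{e:local2}, each coefficient $|\tg(x,x)|^2b_{xy}b_{xz}$ is at least $C^{-1}\omega(x)^{-4}$, so $\Delta\le C\omega^2\cE^{1/2}$. Cauchy--Schwarz, \eqref{e:M} and \eqref{e:energy} give
\begin{equation}\label{e:Delta}
\Av\Delta^2\le2\Av\Delta\le C(\Av\omega^4)^{1/2}(\Av\cE)^{1/2}\le C\eta^{1/2}M(\gamma)\,.
\end{equation}
Given $y$ and $z$, there is a neighbour $w\notin\{y,z\}$, because $d(x)\ge3$. Comparing with $h_{wx}$, we see that $|h_{xy}-h_{xz}|\le2\Delta(x)$. Thus $F(x)=\frac1{d(x)}\sum_zh_{xz}$ satisfies, for every $y$,
\begin{equation}\label{e:F}
|h_{xy}-F(x)|\le2\Delta(x)\,,\qquad|h_{yx}-F(x)|\le3\Delta(x)\,.
\end{equation}

(d) \emph{Expansion.} Using \eqref{e:F} at both ends of an edge, we get $|F(x)-F(y)|\le2\Delta(x)+3\Delta(y)$. The Poincar\'e inequality \eqref{e:poincare} then gives $\Av(F-c)^2\le C\Av\Delta^2$, where $c\in[-1,1]$ is the weighted mean of $F$. We conclude by \eqref{e:F} and \eqref{e:Delta}.
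\end{proof}

\section{Step 3: End of the proof of Theorem \ref{t:main}}\label{s:step3}

The counterpart of $Q$ on the covering tree is $\tQ(\gamma)=\eta\,\tau(\tK_\lambda\,\tg^*\tK_\lambda\,\tg)$.

\begin{prp}\label{p:trace}
We have $|\tQ(\gamma)|\le C\eta^{1/4}M(\gamma)$.
\end{prp}
\begin{proof}
Let $c$ be given by Proposition~\ref{p:equi}. By \eqref{e:centred}, adding a scalar to the second factor $\tK_\lambda$ does not change $\tQ(\gamma)$. Hence
\[
\tQ(\gamma)=\eta\,\tau\big(\tK_\lambda\,\tg^*(\tK-c)\,\tg\big)=\Av_x\,\eta\,\big\langle\tg\tK_\lambda\delta_x,(\tK-c)\,\tg\delta_x\big\rangle\,.
\]
Fix $x$, and put $u=\tg\tK_\lambda\delta_x$ and $v=\tg\delta_x$. Both $(\tH-\gamma)u$ and $(\tH-\gamma)v$ are supported in $B(x,R)$. By \eqref{e:branch}, Lemma~\ref{l:cut} applies with $r=R$, and $u_e,v_e$ are the values of $u,v$ at the origin of $e$. By \eqref{e:local}, we have $|u|\le C\omega(x)^{3R+1}$ and $|v|\le\omega(x)^{2R+1}$ on $B(x,2R)$, and $b_e\le\omega(x)$ for $e\in\partial B(x,R)$. So
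\[
\eta\,|\langle u,(\tK-c)v\rangle|\le C\omega(x)^{5R+3}\Big(\eta+\sum_{e\in\partial B(x,R)}|h_e-c|\Big)\,.
\]
We average over $x$ and recall that $s=2(5R+3)$. Cauchy--Schwarz and \eqref{e:count} yield
\[
|\tQ(\gamma)|\le C(\Av\omega^s)^{1/2}\Big(\eta^2+\Av_x\sum_{y\sim x}(h_{xy}-c)^2\Big)^{1/2}\,.
\]
The claim follows from \eqref{e:M} and Proposition~\ref{p:equi}.
\end{proof}

Up to this point the graph has been fixed. It remains to let $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\Var^I_\eta(K)\le2$, we may assume that $\eta\le\ell$. Propositions~\ref{p:var} and~\ref{p:trace} give
\[
\Var^I_\eta(K)^3\le16\int_J|Q(\gamma)-\tQ(\gamma)|\,\dd\lambda+C\eta^{1/4}\int_JM(\gamma)\,\dd\lambda+C(\eta/\ell)^{1/2}\,.
\]
For fixed $\eta$, both integrands are bounded uniformly in $N$ and $\lambda\in J$: we have $|Q|,|\tQ|\le4/\eta$, and $M\le C\eta^{-s}$ by \eqref{e:ward}. Their pointwise limits are given by Lemma~\ref{l:BS}. By dominated convergence,
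\[
\limsup_{N\to\infty}\Var^I_\eta(K)^3\le C\eta^{1/4}\int_J\Big[1+\IE\Big(\sum_{y\sim o}|\Im\hat\zeta_{oy}^{\lambda+i\eta}|^{-s}\Big)\Big]\dd\lambda+C(\eta/\ell)^{1/2}\,.
\]
The integral is bounded uniformly in $\eta$ by \eqref{e:moment}. This proves \eqref{e:main}, with a constant that also depends on $\ell$ and on the supremum in \eqref{e:moment}.
\end{proof}

\appendix

\section{Benjamini--Schramm convergence}\label{s:BS}

Consider the isomorphism classes $[G,x,W]$ of connected rooted graphs with degrees at most $D$ and colours $W$ in $[-A,A]$. Two of them are close if, for some large $r$, the balls of radius $r$ about the roots are isomorphic as rooted graphs, by a map that changes the colours by less than $1/r$. Convergence of $(G_N,W_N)$ to $\IP$ in the sense of \cite{BS,AL} means that
\[
\frac1N\sum_{x\in V_N}f([G_N,x,W_N])\longrightarrow\IE(f)
\]
for every bounded continuous $f$. The indicator of the event that the ball of radius $r$ about the root is a tree is continuous. So under \textbf{(BSCT)}, for each $r$, this event holds at all but $o(N)$ vertices of $G_N$.

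\begin{lem}\label{l:BS}
Assume \textbf{\emph{(BSCT)}} and fix $\gamma$. As $N\to\infty$,
\[
Q(\gamma)-\tQ(\gamma)\longrightarrow0\qquad\text{and}\qquad M(\gamma)\longrightarrow1+\IE\Big(\sum_{y\sim o}|\Im\hat\zeta^\gamma_{oy}|^{-s}\Big)\,.
\]
\end{lem}
\begin{proof}
Given $\varepsilon\in(0,1)$, choose a polynomial $q$, of degree $n$ say, such that $|q(t)-(t-\gamma)^{-1}|\le\varepsilon$ on $I_0$.

Replacing $g$ by $q(H)$ and $\tg$ by $q(\tH)$ changes $Q$ and $\tQ$ by at most $C\varepsilon$, since $\|K_\lambda\|,\|\tK_\lambda\|\le2$. If the ball of radius $2R+2n$ about $x\in V_N$ is a tree, it is isomorphic under the projection to the ball about a lift $\tilde x$. In that case
\[
\big(K_\lambda\,q(H)^*K_\lambda\,q(H)\big)(x,x)=\big(\tK_\lambda\,q(\tH)^*\tK_\lambda\,q(\tH)\big)(\tilde x,\tilde x)\,,
\]
because the expansions of the two matrix products agree term by term. There are $o(N)$ other vertices, and there both sides are bounded uniformly in $N$. Thus $\limsup_N|Q-\tQ|\le C\varepsilon$, which proves the first claim.

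For the second, let $f([G,x,W])=\sum_{y\sim x}b_{xy}^{-s}$, computed on the universal cover of $G$. Each $\zeta_{xy}$ is within $\varepsilon$ of $-q(H_{xy})(y,y)$. The latter depends only on the ball of radius $n+1$ about $x$, and it is a polynomial in the colours there. As $\varepsilon$ is arbitrary and $b_{xy}$ is bounded below by \eqref{e:ward}, the function $f$ is bounded and continuous. The claim is now the definition of convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW}
M.~Aizenman, R.~Sims, S.~Warzel, \emph{Fluctuation based proof of the stability of ac spectra of random operators on tree graphs}, arXiv:math-ph/0510069.

\bibitem{AL}
D.~Aldous, R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007) 1454--1508.

\bibitem{A}
N.~Anantharaman, \emph{Quantum ergodicity on regular graphs}, Comm. Math. Phys. \textbf{353} (2017) 633--690.

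\bibitem{A17}
N.~Anantharaman, \emph{Some relations between the spectra of simple and non-backtracking random walks}, arXiv:1703.03852.

\bibitem{ALM}
N.~Anantharaman, E.~Le~Masson, \emph{Quantum ergodicity on large regular graphs}, Duke Math. J. \textbf{164} (2015) 723--765.

\bibitem{AS}
N.~Anantharaman, M.~Sabri, \emph{Quantum ergodicity on graphs: from spectral to spatial delocalization}, Ann. of Math. (2) \textbf{189} (2019) 753--835; arXiv:1704.02766.

\bibitem{AS2}
N.~Anantharaman, M.~Sabri, \emph{Quantum ergodicity for the Anderson model on regular graphs}, J. Math. Phys. \textbf{58} (2017) 091901.

\bibitem{AS3}
N.~Anantharaman, M.~Sabri, \emph{Recent results of quantum ergodicity on graphs and further investigation}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019) 559--592.

\bibitem{BS}
I.~Benjamini, O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), 13 pp.

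\bibitem{BLS}
C.~Bordenave, C.~Letrouit, M.~Sabri, \emph{Quantum mixing on large Schreier graphs}, arXiv:2601.14182.

\bibitem{BLML}
S.~Brooks, E.~Le~Masson, E.~Lindenstrauss, \emph{Quantum ergodicity and averaging operators on the sphere}, Int. Math. Res. Not. (2016), no.~19, 6034--6064.

\bibitem{CES}
G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder, \emph{Eigenstate thermalization hypothesis for Wigner matrices}, Comm. Math. Phys. \textbf{388} (2021) 1005--1048.

\bibitem{CdV}
Y.~Colin~de~Verdi\`ere, \emph{Ergodicit\'e et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985) 497--502.

\bibitem{Klein}
A.~Klein, \emph{Extended states in the Anderson model on the Bethe lattice}, Adv. Math. \textbf{133} (1998) 163--184.

\bibitem{Sni}
A.~I.~\v{S}nirel'man, \emph{Ergodic properties of eigenfunctions}, Uspehi Mat. Nauk \textbf{29} (1974) 181--182.

\bibitem{Zel}
S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987) 919--941.

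\end{thebibliography}

\end{document}
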